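\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{no}{Notation}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}

\title[The genus gap for curves in a Jacobian]
{A short proof of the genus gap for curves in a very generic Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcucci proved that a curve in a very generic Jacobian of dimension $g\geq 4$ has geometric genus $g$ or at least $2g-2$. We give a short proof, without degenerations, by counting conditions on one hyperplane section of the Gauss image of the curve. For $g\geq 5$ the equality case of this count also excludes genus $2g-2$, as conjectured by Pirola.
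\end{abstract}

\maketitle

\section{Introduction}

This paper concerns curves of small genus in the Jacobian $J(C)$ of a very generic complex curve $C$ of genus $g\geq 4$. Bardelli and Pirola \cite{BP} showed that every curve of geometric genus $g$ in $J(C)$ is birational to $C$. Naranjo and Pirola \cite{NP} conjectured that there is a gap after $g$ in the list of possible genera, and Marcucci \cite{Mar} proved their conjecture:

\begin{theoA}[Marcucci]
Let $C$ be a very generic curve of genus $g\geq 4$. If an irreducible curve in $J(C)$ has geometric genus $p$, then $p=g$ or $p\geq 2g-2$.
\end{theoA}

Her proof, the only one we know of, extends the degeneration method of \cite{BP}. It determines the limit of the curve when $C$ acquires a node, using a rigidity theorem and the extension classes of generalized Jacobians. It then compares the integral monodromy of two degenerations, and finally two polarizations. We give a proof that takes place on a single pair of smooth curves. Besides Riemann--Roch, it uses three textbook facts: the formula for the derivative of the period map, Max Noether's theorem and the general position theorem.

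The argument runs as follows. Let $D$ be the normalization of the curve, and write $H^0(K_D)=W\oplus N$, where $W$ consists of the forms coming from $J(C)$ and $N$ is its orthogonal complement, of dimension $h=p-g$. Since $D$ follows every deformation of $C$, there is a linear map $H^0(2K_D)\ra H^0(2K_C)$ which is surjective on $W\cdot W$ and zero on $W\cdot N$ (Section \ref{sec:projection}). We evaluate at the zeros of a generic form in $W$ (Section \ref{sec:main}). Suppose that $0<h<g-2$ and, for this outline, that $W$ has no base points. The existence of the linear map implies that $W$ maps $D$ birationally, and that the zeros impose at most $2h$ conditions on $W\cdot N$. By general position they impose at least $h+g-2$ conditions, a contradiction.

A conjecture of Pirola, recorded in \cite[Section 5]{Mar} and proved there for $g=4,5$, says that $p=2g-2$ does not occur either. In Section \ref{sec:border}, which is not needed for Theorem A, we examine the case of equality in our count and obtain:

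\begin{theoB}
Let $C$ be a very generic curve of genus $g\geq 5$ and let $D$ be a smooth curve of genus at most $2g-2$. If there is a non-constant map $D\ra J(C)$, then $D\simeq C$.
\end{theoB}

\'Etale double coverings of $C$ show that $2g-2$ cannot be replaced here by $2g-1$. Together with Marcucci's result for $g=4$, which we do not reprove, Theorem B settles Pirola's conjecture.

The tools have a long history. Voisin observed (see \cite[Remark 4.2.5]{BP}) that the case $p=g$ can be approached through the infinitesimal variation of Hodge structure \cite{CGGH} and the quadrics through the canonical curve. Marcucci, Naranjo and Pirola developed this idea in \cite{MNP}, the work closest in method to ours, and it is the last step of our proof of Theorem B. For infinitesimal bounds on the moduli of Jacobians with non-trivial endomorphisms, see \cite{Pir,CGT}. Counting conditions on a hyperplane section is Castelnuovo's method. Proposition \ref{prop:growth} is its basic inequality, and Step II of Section \ref{sec:border} is a form of Castelnuovo's lemma (see \cite[Chapter III]{ACGH}, and \cite{MZ} for versions with two different spaces, in the language of codes). What we add is the application of this method to the pair $W,N$ when $p>g$.

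\section{Notations and preliminaries}

The ground field is $\CC$. Curves are projective, reduced and irreducible. A point of a variety is \emph{generic} if it lies outside a suitable proper closed subset, and \emph{very generic} if it lies outside a suitable countable union of such subsets. For a smooth curve $C$ we identify the Hodge structures $H^1(J(C))$ and $H^1(C)$. Thus a map $f\colon D\ra J(C)$ from a smooth curve induces
\[
f^*\colon H^0(K_C)\ra H^0(K_D),\qquad f^*\colon H^1(\OO_C)\ra H^1(\OO_D).
\]

\begin{no}
If $E,F$ are spaces of sections of line bundles on a smooth curve, $EF$ is the span of the products of their elements and $E^2=EE$. For a finite subset $\Gamma$ of the curve, $E|_\Gamma$ is the image of $E$ under evaluation on $\Gamma$. Its dimension is the \emph{number of conditions} that $\Gamma$ imposes on $E$. After choosing a basis of the fibre at each point of $\Gamma$, we regard $E|_\Gamma$ as a subspace of $\CC^\Gamma$.
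\end{no}

We use the following classical results.

\begin{theorem}[Griffiths; {\cite[Chapter 10]{Voi}}]\label{teo:griffiths}
In a family of smooth curves over a smooth base, let $X$ be a fibre and $v$ a tangent vector to the base at the corresponding point. The map $H^0(K_X)\ra H^1(\OO_X)$ induced by the Gauss--Manin derivative along $v$ is the cup product with the Kodaira--Spencer class of $v$.
\end{theorem}

\begin{theorem}[Max Noether; {\cite[III.2]{ACGH}}]\label{teo:noether}
For a smooth non-hyperelliptic curve $C$, the multiplication $\Sym^2H^0(K_C)\ra H^0(2K_C)$ is surjective.
\end{theorem}

\begin{theorem}[General position; {\cite[III.1]{ACGH}}]\label{teo:gp}
Any $n$ points of a generic hyperplane section of a non-degenerate, possibly singular, curve in $\PP^n$, $n\geq 2$, are linearly independent.
\end{theorem}

\section{A projection formula}\label{sec:projection}

Apart from the fact that $C$ is not hyperelliptic, the proof of Theorem A uses the genericity of $C$ only through the next statement.

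\begin{prop}\label{prop:projection}
Let $C$ be a very generic curve of genus $g\geq 4$. For every smooth curve $D$ and every non-constant map $f\colon D\ra J(C)$ there are linear maps
\[
\tau\colon H^0(K_D)\ra H^0(K_C),\qquad \phi\colon H^0(2K_D)\ra H^0(2K_C)
\]
such that $\tau\circ f^*=\Id$ and
\begin{equation}\label{eq:projection}
\phi(f^*\alpha\cdot\omega)=\alpha\cdot\tau(\omega)
\qquad\text{for all }\alpha\in H^0(K_C),\ \omega\in H^0(K_D).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step I: $f$ deforms with $C$.}
This is the usual countability argument. Let $M$ be the moduli space of curves of genus $g$ without non-trivial automorphisms and $\mathcal J\ra M$ the universal Jacobian. Embedding $D$ in $\PP^3$ and taking the graph of $f$, we represent every triple $(C,D,f)$ with $[C]\in M$ by a point of the relative Hilbert scheme of smooth curves in $\PP^3\times\mathcal J$ over $M$. By generic smoothness and noetherian induction, this scheme is, as a set, a countable union of smooth locally closed subvarieties, each of which is either submersive over $M$ or does not dominate $M$. Take $[C]$ outside the images of those of the second kind.

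Then any $f$ is a member of a family $f_s\colon D_s\ra J(C_s)$ over a smooth base whose tangent space surjects onto $H^1(T_C)$. Composing a linear section of this surjection with the Kodaira--Spencer map of the family $D_s$, we get a linear map
\[
\kappa\colon H^1(T_C)\ra H^1(T_D).
\]

\emph{Step II: the formula.}
The maps $f_s^*\colon H^1(C_s,\CC)\ra H^1(D_s,\CC)$ form a morphism of local systems preserving the Hodge filtrations. Hence, by Theorem \ref{teo:griffiths},
\[
\kappa(\xi)\cdot f^*\alpha=f^*(\xi\cdot\alpha)\in H^1(\OO_D)
\qquad\text{for all }\xi\in H^1(T_C).
\]
Let $\phi$ and $\tau$ be the transposes, under Serre duality, of $\kappa$ and of $f^*\colon H^1(\OO_C)\ra H^1(\OO_D)$. Pairing the last identity with $\omega$ gives
$\langle\xi,\phi(f^*\alpha\cdot\omega)\rangle=\langle\xi,\alpha\cdot\tau(\omega)\rangle$
for all $\xi$, which is \eqref{eq:projection}.

\emph{Step III: normalization.}
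Let $\beta\in H^0(K_C)$ be an eigenvector of $\tau\circ f^*$, with eigenvalue $c$. Applying \eqref{eq:projection} in two ways, we find
\[
\beta\cdot\tau(f^*\alpha)=\phi(f^*\alpha\cdot f^*\beta)=c\,\alpha\cdot\beta
\]
for all $\alpha$, so $\tau\circ f^*=c\Id$. By the definition of $\tau$, we then have
$c\int_C\alpha\wedge\overline{\alpha}=\int_D f^*\alpha\wedge\overline{f^*\alpha}$.
Since $f$ is not constant, some $f^*\alpha$ is non-zero, and so $c\neq0$. It remains to divide $\tau$ and $\phi$ by $c$.
\end{proof}

\section{Main theorem}\label{sec:main}

Theorem A is obtained by applying the following statement to the normalization of a curve in $J(C)$.

\begin{theorem}\label{teo:main}
Let $C$ be a very generic curve of genus $g\geq4$ and let $f\colon D\ra J(C)$ be a non-constant map from a smooth curve of genus $p$. Then $p=g$ or $p\geq 2g-2$.
\end{theorem}

With $\tau$ and $\phi$ as in Proposition \ref{prop:projection}, set
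\[
W:=f^*H^0(K_C),\qquad N:=\ker\tau .
\]
Then $H^0(K_D)=W\oplus N$, with $\dim W=g$ and $h:=\dim N=p-g\geq 0$. Let $B$ be the base divisor of $W$ and $b$ its degree. The space $W$ defines the Gauss map $\gamma\colon D\ra\PP^{g-1}$, whose image is a non-degenerate curve. Let $m$ be the degree of $D\ra\gamma(D)$.

Choose a generic form $a=f^*\alpha\in W$ and write its divisor as $B+\Gamma$. Then $\Gamma$ is the preimage under $\gamma$ of a generic hyperplane. It consists of
\[
d:=2p-2-b
\]
distinct points, $\gamma(\Gamma)$ consists of $d/m$ points, and $\Gamma$ avoids any finite set fixed in advance, in particular the support of $B$. We write $r(E):=\dim E|_\Gamma$.

\subsection{The conditions imposed by a hyperplane section}

\begin{prop}\label{prop:count}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $2g-3\leq r(W^2)\leq d/m$;
\item[(ii)] $r(WN)\leq 2h-b$;
\item[(iii)] $r(N)\geq h-\dim|B|\geq h-b$.
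\end{enumerate}
\end{prop}

\begin{proof}
Both $W^2$ and $WN$ lie in the subspace $R:=H^0(2K_D-B)$ of $H^0(2K_D)$. Since $2K_D-B\sim K_D+\Gamma$, Riemann--Roch gives $\dim R=p+d-1$. The elements of $R$ vanishing on $\Gamma$ form the space $aH^0(K_D)$, so
\begin{equation}\label{eq:R}
r(R)=d-1 .
\end{equation}
By \eqref{eq:projection}, $\phi$ sends $aH^0(K_D)$ into $\alpha H^0(K_C)$. It therefore induces a map
\[
\overline\phi\colon R|_\Gamma\ra H^0(2K_C)/\alpha H^0(K_C),
\]
whose target has dimension $2g-3$.

By \eqref{eq:projection} and Theorem \ref{teo:noether}, the restriction of $\overline\phi$ to $W^2|_\Gamma$ is surjective. This is the lower bound in (i). The upper bound holds because points of $\Gamma$ with the same image under $\gamma$ impose the same condition on $W^2$.

Again by \eqref{eq:projection}, $(WN)|_\Gamma$ lies in $\ker\overline\phi$, which has dimension $(d-1)-(2g-3)=2h-b$. This is (ii).

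Finally, the kernel of $N\ra N|_\Gamma$ is a subspace of $H^0(K_D-\Gamma)\simeq H^0(\OO_D(B))$ which does not contain $a$. Its dimension is thus at most $\dim|B|\leq b$, and (iii) follows.
\end{proof}

\begin{prop}\label{prop:growth}
If $m=1$ and $1\leq h\leq g-2$, then $r(WN)\geq r(N)+g-2$.
\end{prop}

\begin{proof}
Choose a set $X\subset\Gamma$ of $r(N)$ points such that $N|_X=\CC^X$, and a set $Y\subset\Gamma\setminus X$ of $g-2$ points. There is room for $Y$, because $d\geq 2g-3>h+g-2$ by Proposition \ref{prop:count}(i). By Theorem \ref{teo:gp}, any $g-1$ points of $\Gamma$ impose independent conditions on $W$. Hence $W|_Y=\CC^Y$, and there is a form $w\in W$ which vanishes on $Y$ and at no point of $X$. Since $N\neq0$ and $\Gamma$ is generic, there is also a form $\omega\in N$ with no zeros on $\Gamma$.

The restriction $(WN)|_\Gamma\ra\CC^Y$ is surjective, since it is already surjective on $(\omega W)|_\Gamma$. Its kernel contains $(wN)|_\Gamma$, which surjects onto $\CC^X$. So $r(WN)\geq \#X+\#Y$.
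\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{teo:main}}

Suppose that $1\leq h\leq g-3$. Then $d\leq 2p-2<2(2g-3)$, so $m=1$ by Proposition \ref{prop:count}(i). Propositions \ref{prop:count} and \ref{prop:growth} now give
\begin{equation}\label{eq:chain}
2h-b\ \geq\ r(WN)\ \geq\ r(N)+g-2\ \geq\ h-b+g-2 .
\end{equation}
Thus $h\geq g-2$, a contradiction. \qed

\section{The case of genus $2g-2$}\label{sec:border}

For Theorem B we need two more classical results. The first is the usual consequence of the fact that the monodromy group of a generic hyperplane section is the full symmetric group.

\begin{theorem}[Uniform position; {\cite[III.1]{ACGH}}]\label{teo:up}
Let $\gamma\colon D\ra\PP^n$, $n\geq2$, map a smooth curve birationally onto a non-degenerate curve, and let $E$ be a space of sections of a line bundle on $D$. If $\Gamma$ is the preimage of a generic hyperplane, then any $j$ points of $\Gamma$ impose $\min(j,\dim E|_\Gamma)$ conditions on $E$.
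\end{theorem}

\begin{theorem}[Enriques--Babbage; {\cite[III.3]{ACGH}}]\label{teo:eb}
A canonical curve which is neither trigonal nor isomorphic to a plane quintic is the intersection of the quadrics containing it. In particular this holds for a generic curve of genus $g\geq5$.
\end{theorem}

\begin{proof}[Proof of Theorem B]
We keep the notation of Section \ref{sec:main}, now with $g\geq 5$ and $p\leq 2g-2$. The first two steps show that
\begin{equation}\label{eq:minimal}
r(W^2)\leq 2g-3 .
\end{equation}

\emph{Step I: reduction to the case of equality.}
If $p=g$, then \eqref{eq:minimal} follows from \eqref{eq:R}. If $m\geq2$, it follows from Proposition \ref{prop:count}(i), since $d\leq 4g-6$. By Theorem \ref{teo:main} we may therefore assume $m=1$ and $h=g-2$. Then \eqref{eq:chain} holds, and its two ends are equal. In particular $r(N)=h-b$, so $\dim|B|=b$ by Proposition \ref{prop:count}(iii). As $D$ is not rational, $b=0$. We conclude that
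\[
d=4g-6,\qquad r(W)=g-1,\qquad r(N)=g-2,\qquad r(WN)=2g-4 .
\]

\emph{Step II: proof of \eqref{eq:minimal} in the case of equality.}
We apply Theorem \ref{teo:up} to $W$, $N$, $WN$ and $W^2$. Split $\Gamma$ into a set $S$ of $g-4$ points and a set $\Delta$ of $3g-2$ points. The elements of $N|_\Gamma$ vanishing on $S$ form a space of dimension $2$, on which any two points of $\Delta$ impose independent conditions. Choose a basis $u,v$ of this space with $u$ nowhere zero on $\Delta$. Then the function $t:=v/u$ is injective on $\Delta$.

Set $A:=W|_\Delta$, a space of dimension $g-1$. The elements of $(WN)|_\Gamma$ vanishing on $S$ form a space of dimension $g$, whose restriction to $\Delta$ contains $uA+vA$. Hence
\[
\dim\,(A+tA)/A\leq1 .
\]
For $j\geq 0$ let $A_j$ be the space of those $w\in A$ for which $w,tw,\dots,t^jw\in A$. For $j\geq1$, $A_j$ is the kernel of the map $A_{j-1}\ra(A+tA)/A$, $w\mapsto t^jw$. So $\dim A_j\geq g-1-j$, and there is a non-zero $w\in A_{g-2}$.

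The function $w$ has at most $g-2$ zeros. It is thus non-zero at $2g$ or more points of $\Delta$, where $t$ takes distinct values. Therefore $w,tw,\dots,t^{g-2}w$ are independent and form a basis of $A$. It follows that $W^2|_\Delta$ is spanned by the $2g-3$ functions $t^jw^2$, $0\leq j\leq 2g-4$. Since $\dim W^2|_\Delta=\min(3g-2,\,r(W^2))$, we obtain \eqref{eq:minimal}.

\emph{Step III: $D$ is isomorphic to $C$.}
The map $\overline\phi$ sends $W^2|_\Gamma$ onto a space of dimension $2g-3$, so by \eqref{eq:minimal} it is injective on $W^2|_\Gamma$. Let $Q\in\Sym^2H^0(K_C)$ be a quadric containing the canonical curve $C\subset\PP^{g-1}$, and let $Q_D\in W^2$ be the quadratic differential obtained from $Q$ by applying $f^*$ and multiplying. By \eqref{eq:projection}, $\phi(Q_D)=0$, so $Q_D$ vanishes on $\Gamma$. As $\Gamma$ is generic, $Q_D=0$; that is, $Q$ contains $\gamma(D)$. By Theorem \ref{teo:eb}, $\gamma$ maps $D$ onto $C$. The Riemann--Hurwitz formula gives $m(2g-2)\leq 2p-2\leq 4g-6$, so $m=1$ and $D\simeq C$.
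\end{proof}

We end with the reformulation of Theorem A in terms of correspondences, which is \cite[Theorem B]{Mar}. The theorem of Bardelli and Pirola quoted in the introduction is used only here, and only for $g=4$.

\begin{cor}
Let $C$ be a very generic curve of genus $g\geq4$ and $D$ a smooth curve of genus less than $2g-2$. Then $\NS(C\times D)$ has rank $3$ if $D\simeq C$, and rank $2$ otherwise.
\end{cor}

\begin{proof}
The rank equals $2+\rk\Hom(J(D),J(C))$ by \cite[Theorem 11.5.1]{BL}, and $\End(J(C))=\mathbb{Z}$ for very generic $C$ (see \cite{CGT}). A non-zero homomorphism $J(D)\ra J(C)$ gives a non-constant map $D\ra J(C)$. If $g\geq5$, then $D\simeq C$ by Theorem B. If $g=4$, Theorem \ref{teo:main} shows that $D$ and its image both have geometric genus $4$. They are therefore birational, and $D\simeq C$ by \cite{BP}.
\end{proof}

\end{document}
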